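\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assm}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\ii}{\mathrm i}

\title{A short proof of the necessary and sufficient condition for edge universality of covariance matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Ding and Yang. Let $X$ be an $M\times N$ matrix with i.i.d.\ centered entries of variance $N^{-1}$, where $N/M\to d\in(0,\infty)$, and let $\Sigma$ be a diagonal population matrix for which the rightmost spectral edge is regular. The theorem states that the largest eigenvalue of $X^*\Sigma X$ has Tracy--Widom fluctuations exactly when $s^4\P(|\sqrt N x_{11}|\ge s)\to0$. We compare $X$ directly with a Gaussian matrix, using a test function whose derivatives are small on average for \emph{every} matrix with small entries. The comparison needs no local law for $X$, no eigenvalue rigidity, no auxiliary moment-matching ensemble and no separate treatment of large entries. Its only spectral input is a crude bound on the Gaussian Green function at one point, which we also prove.
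\end{abstract}

\section{Introduction}

The largest eigenvalue of a sample covariance matrix is a standard statistic for detecting structure in high dimensional data. To use it in a test one needs its limiting distribution, and one needs to know for which data this distribution is valid. We consider the model $\mathcal Q=X^*T^*TX$, where $X$ has i.i.d.\ centered entries of variance $N^{-1}$, the dimensions grow proportionally, and $T^*T$ is deterministic and diagonal. The spectrum of $\mathcal Q$ is described by the deformed Marchenko--Pastur law, whose rightmost edge we call $\lambda_r$. \emph{Edge universality} means that the largest eigenvalue $\lambda_1$ fluctuates around $\lambda_r$, on the scale $N^{-2/3}$, as it does for Gaussian data.

For Gaussian data the limit is the Tracy--Widom law \cite{TW}. This is due to Johnstone \cite{J} for real data with $T=I$. General populations were treated by El Karoui \cite{EK} and Onatski \cite{On} in the complex case, and by Lee and Schnelli \cite{LS} in the real case; see also \cite{FJ}. For entries with light tails, edge universality was established in \cite{PY,BPZ,LS,KY}. The sharp assumption on the tails was found by Lee and Yin \cite{LY} for Wigner matrices, and Ding and Yang \cite{DY} proved the following counterpart.

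\vspace{5pt}
{\it Suppose that the edge $\lambda_r$ is regular. Then $\lambda_1$ has Tracy--Widom fluctuations around $\lambda_r$ if and only if}
\begin{equation}\label{tail}
\lim_{s\to\infty}s^4\,\P\big(|\sqrt N x_{11}|\ge s\big)=0 .
\end{equation}

The purpose of this paper is to give a simpler proof of this result, under the same assumptions. The precise statement is Theorem \ref{main}.

Necessity is elementary. The proof of sufficiency in \cite{DY} follows the plan of \cite{LY} and has four stages. First, a strong local law is proved for matrices with entries bounded by $N^{-\epsilon}$, using fluctuation averaging. Second, eigenvalue rigidity is transferred to these matrices from an auxiliary ensemble with the same first four moments, by an iterated comparison of high moments. Third, two further comparisons lead to the auxiliary ensemble and from there to the Gaussian one. Fourth, the entries larger than $N^{-\epsilon}$ are restored as a low rank perturbation, using delocalization and the separation of the top eigenvalues. Yang \cite{Y} extended sufficiency to non-diagonal populations along the same lines, with an anisotropic local law. The recent papers \cite{CL,MFM} allow dependent coordinates, but they rest on optimal local laws and assume a concentration property of quadratic forms that does not follow from \eqref{tail}.

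We replace the four stages by one comparison between $X$, truncated at a small \emph{constant} level, and a Gaussian matrix. It is based on three observations. Let $G$ be the Green function of the linearization of $\mathcal Q$, evaluated at height $N^{-2/3}$ above the edge.
\begin{itemize}
\item[(i)] Count smoothly all eigenvalues above a threshold near the edge, with no upper cutoff. If the entries of $G$ are bounded, the derivatives of this count in $x_{i\mu}$ are $O(\Im G_{ii}+\Im G_{\mu\mu})$, wherever the other eigenvalues lie. So rigidity is not needed. Since the truncated fourth moment of $\sqrt Nx_{11}$ is $O(\log N)$, any bound $N^{-1}\Im\Tr G\le N^{-\epsilon}$ is enough.
\item[(ii)] These two bounds on $G$ can be imposed by a smooth cutoff inside the test function. By the Ward identity, they make the derivatives of the cutoff itself small on average over $(i,\mu)$. So they have to be checked for the Gaussian matrix only.
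\item[(iii)] The test function is even in each column of $X$. Hence the third order term of the comparison has mean zero if that column has a symmetric law. Interpolating to such a column gains a factor $N^{-1/2}$, so third moments need not match.
\end{itemize}

Several ingredients come from earlier work. Comparing smoothed eigenvalue counts, and using the smallness of $\Im G$ at the edge, is the method of Erd\H os, Yau and Yin \cite{EYY}. Tao and Vu \cite{TV} built a cutoff onto good configurations into their test function. Smoothing a maximum by a sum of exponentials is a familiar step in Lindeberg arguments \cite{Ch,CCK,LLM}. Interpolation by mixtures of laws, and the transfer of Green function bounds from the Gaussian case along it, are due to Knowles and Yin \cite{KY}. Whole columns were exchanged in \cite{PY}, and (iii) is a soft substitute for the expansions of third order terms in \cite{EYY,KY,SX}. What we add is a test function with a deterministic averaged derivative bound (Lemma \ref{lem_deriv}), and a comparison principle for which such a bound suffices (Lemma \ref{lem_comp}). The one random matrix theorem that we quote is the Tracy--Widom limit for Gaussian data, which is also taken as known in \cite{DY}.

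Section \ref{sec_def} describes the model and states the theorem. Section \ref{sec_tools} defines the test function and states the lemmas, from which the theorem is deduced in Section \ref{sec_proof}. The derivative bound is proved in Section \ref{sec_deriv} and the comparison principle in Section \ref{sec_comp}. Appendix \ref{app} contains the Gaussian estimate.

\vspace{5pt}
\noindent{\bf Conventions.} Throughout, $N$ is large, and $C$ denotes a constant independent of $N$ that may differ between occurrences. For positive quantities, $a\sim b$ means $C^{-1}b\le a\le Cb$. We write $\|A\|$ for the operator norm of a matrix, $\|A\|_1$ for its trace norm, and $\|A\|_{\max}:=\max_{a,b}|A_{ab}|$. The integral of a function $\phi$ against a measure $\nu$ is $\nu(\phi)$.

\section{Definitions and Main Result}\label{sec_def}

\subsection{Sample covariance matrices}

Let $T$ be an $M_1\times M_2$ matrix with $T^*T$ diagonal, and put $M:=\min\{M_1,M_2\}$. The matrix $\mathcal Q=X^*T^*TX$ depends on $T$ only through $T^*T$, which has at most $M$ nonzero entries. After deleting and permuting rows of $X$, we may therefore take $X$ to be $M\times N$ and
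\[
\mathcal Q=X^*\Sigma X,\qquad \Sigma=\operatorname{diag}(\sigma_1,\dots,\sigma_M),\qquad \sigma_1\ge\dots\ge\sigma_M\ge0 .
\]
Let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of $\mathcal Q$. The nonzero ones are also those of $TX(TX)^*$.

\begin{assm}\label{assm1}
The entries of $\sqrt NX$ are independent copies of a fixed real random variable $q$ with $\E q=0$ and $\E q^2=1$, and $N/M\to d\in(0,\infty)$. For some constant $\tau\in(0,1)$ we have $\sigma_1\le\tau^{-1}$, and at least $\tau M$ of the $\sigma_i$ exceed $\tau$.
\end{assm}

\subsection{The edge of the deformed Marchenko--Pastur law}

The Stieltjes transform $m_{2c}$ of the deformed Marchenko--Pastur law solves $f(m_{2c}(z))=z$, where
\begin{equation}\label{def_f}
f(m):=-\frac1m+\frac1N\sum_{i=1}^M\frac{\sigma_i}{1+\sigma_im}.
\end{equation}
On $(-\sigma_1^{-1},0)$ the function $f$ is strictly convex and tends to $+\infty$ at both ends, so it has a unique critical point $m_r$ there. The rightmost edge of the law is
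\[
\lambda_r:=f(m_r),
\]
and $m_r=m_{2c}(\lambda_r)$; see \cite{SC} or \cite[Proposition 2.1]{FJ}. As in \cite{DY}, we require this edge to be regular.

\begin{assm}\label{assm2}
For all $N$ we have $1+\sigma_1m_r\ge\tau$.
\end{assm}

The equation $f'(m_r)=0$ reads
\begin{equation}\label{crit}
\frac1{m_r^2}=\frac1N\sum_{i=1}^M\frac{\sigma_i^2}{(1+\sigma_im_r)^2}.
\end{equation}
Under the two assumptions the right side is of order one. It follows that
\begin{equation}\label{orderone}
|m_r|\sim1,\qquad \lambda_r\sim1,\qquad \gamma_0:=\big(f''(m_r)/2\big)^{-1/3}\sim1 .
\end{equation}

\subsection{Main result}

We write $\P^G$ and $\E^G$ for probability and expectation when $q$ is standard Gaussian.

\begin{thm}[Ding and Yang \cite{DY}]\label{main}
Suppose that Assumptions \ref{assm1} and \ref{assm2} hold.
\begin{itemize}
\item {\bf Sufficient condition}: If \eqref{tail} holds, then for every $s\in\R$,
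\begin{equation}\label{suff}
\lim_{N\to\infty}\Big[\P\big(N^{2/3}(\lambda_1-\lambda_r)\le s\big)-\P^G\big(N^{2/3}(\lambda_1-\lambda_r)\le s\big)\Big]=0,
\end{equation}
and $\gamma_0N^{2/3}(\lambda_1-\lambda_r)$ converges in law to the type-1 Tracy--Widom distribution.
\item {\bf Necessary condition}: If \eqref{tail} fails, then $\limsup_{N\to\infty}\P(\lambda_1\ge s)>0$ for every fixed $s>0$.
\end{itemize}
\end{thm}

\begin{rem}
In \cite{DY}, \eqref{suff} is written as an equality of two limits. The form above gives that equality whenever either limit exists, and it also covers the case where $\gamma_0$ does not converge. For the joint law of several eigenvalues, see Remark \ref{rem_joint}.
\end{rem}

\section{Basic notations and tools}\label{sec_tools}

\subsection{Notations}

The rows of $X=(x_{i\mu})$ are indexed by $i,j\in\mathcal I_1:=\{1,\dots,M\}$ and its columns by $\mu\in\mathcal I_2:=\{M+1,\dots,M+N\}$. The letters $a,b,c$ denote elements of $\mathcal I:=\mathcal I_1\cup\mathcal I_2$. We write $\partial_{i\mu}:=\partial/\partial x_{i\mu}$.

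\begin{defn}[Linearization and Green function]
Let $E:=\sqrt{\lambda_r}$ and $\eta:=N^{-2/3}$. For a real $M\times N$ matrix $X$, set
\[
H:=\begin{pmatrix}0&\Sigma^{1/2}X\\ X^*\Sigma^{1/2}&0\end{pmatrix},\qquad
G:=(H-E-\ii\eta)^{-1},\qquad \widehat H:=\frac{H-E}{\eta}.
\]
\end{defn}

The largest eigenvalue of $H$ is $\sqrt{\lambda_1}$. We have $G_{ab}=G_{ba}$, and $G-G^*=2\ii\eta GG^*$ gives the Ward identity
\begin{equation}\label{ward}
\sum_{b\in\mathcal I}|G_{ab}|^2=\frac{\Im G_{aa}}{\eta}.
\end{equation}

\begin{defn}[Smoothed eigenvalue count]
A smooth function $g:\R\to\R$, possibly depending on $N$, is admissible if $g'$ is supported in a fixed compact interval and each derivative of $g$ is bounded uniformly in $N$. For such $g$, let $\mathcal N_g(X):=\Tr g(\widehat H)$.
\end{defn}

\begin{defn}[Averaged derivative bound]\label{def_A}
For $\delta>0$ let $\mathcal C_\delta:=[-\delta,\delta]^{M\times N}$. Given $X\in\mathcal C_\delta$ and a triple $S=(i,j,\mu)\in\mathcal I_1\times\mathcal I_1\times\mathcal I_2$, where $i=j$ is allowed, let $B_S(X)$ be the set of matrices in $\mathcal C_\delta$ that agree with $X$ outside the positions $(i,\mu)$ and $(j,\mu)$. For a smooth function $F$ on $\R^{M\times N}$, define
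\[
A_S(X):=\max_{X'\in B_S(X)}\ \max_{1\le k+l\le6}\big|\partial_{i\mu}^k\partial_{j\mu}^lF(X')\big|,\qquad
\mathcal A_\delta(F):=\max_{X\in\mathcal C_\delta}\frac1{N^3}\sum_SA_S(X).
\]
\end{defn}

\subsection{Main tools}

Assumptions \ref{assm1} and \ref{assm2} are in force from now on. The first two lemmas concern Gaussian matrices only. Let $F_{\rm TW}$ be the type-1 Tracy--Widom distribution function, which is continuous.

\begin{lem}[Gaussian Tracy--Widom limit \cite{LS,FJ}]\label{lem_TW}
Uniformly in $s\in\R$,
\[
\P^G\big(N^{2/3}(\lambda_1-\lambda_r)\le s\big)=F_{\rm TW}(\gamma_0s)+o(1).
\]
\end{lem}

In the present generality, where some $\sigma_i$ may vanish, this is the Gaussian case of Theorems 2.7 and 2.9 in the arXiv version of \cite{FJ}. Their regularity hypothesis asks that $|m_r|$ and $1/f''(m_r)$ be bounded, and that $|m_r+\sigma_i^{-1}|$ be bounded below for $\sigma_i\ne0$. It holds by \eqref{orderone} and Assumption \ref{assm2}.

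The next lemma is much weaker than the known local laws \cite{BPZ,KY}. We prove it from scratch in Appendix \ref{app}.

\begin{lem}[Gaussian Green function]\label{lem_gauss}
There are constants $K\ge2$ and $C$ such that, with $\P^G$-probability $1-o(1)$,
\[
\|G\|_{\max}\le K/2\qquad\text{and}\qquad \Im\Tr G\le CN^{13/14}.
\]
\end{lem}

We can now define the test function. Fix a smooth nonincreasing function $\chi$ with $\chi=1$ on $(-\infty,0]$ and $\chi=0$ on $[1,\infty)$. With $K$ as in Lemma \ref{lem_gauss}, set
\begin{equation}\label{def_F}
p_{ab}:=N^{|G_{ab}|^2-K^2},\qquad
\Phi:=\sum_{a,b\in\mathcal I}p_{ab}+N^{-14/15}\Im\Tr G,\qquad
F_g:=\chi(\Phi)\,\chi(\mathcal N_g).
\end{equation}
All terms of $\Phi$ are nonnegative, so $\Phi\le1$ implies $\|G\|_{\max}\le K$ and $\Im\Tr G\le N^{14/15}$. Changing the sign of a column of $X$ conjugates $H$ and $G$ by a diagonal matrix of signs, and so does not change $F_g$. We say that $F_g$ is \emph{even in each column}.

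\begin{lem}[Derivative bound]\label{lem_deriv}
There is a constant $\delta>0$, depending only on $K$ and $\tau$, such that for every admissible $g$ we have $\mathcal A_\delta(F_g)\le N^{-1/16}$ for large $N$.
\end{lem}

\begin{lem}[Comparison principle]\label{lem_comp}
Let $P_0$ and $P_1$ be probability measures on $[-\delta,\delta]$, with $P_0$ symmetric, such that for $\alpha=0,1$,
\begin{equation}\label{moments}
|P_\alpha(x)|+|P_\alpha(x^2)-N^{-1}|\le CN^{-2},\qquad P_\alpha(|x|^3)\le CN^{-3/2},\qquad P_\alpha(x^4)\le CN^{-2}\log N .
\end{equation}
Let $X^\alpha$ have i.i.d.\ entries with law $P_\alpha$. If $F:\R^{M\times N}\to[0,1]$ is smooth and even in each column, then
\[
|\E F(X^1)-\E F(X^0)|\le C(\log N)^2\mathcal A_\delta(F)+2N^{-1}.
\]
\end{lem}

\section{Proof of the main result}\label{sec_proof}

For necessity we repeat the argument of \cite{LY,DY}: one large entry produces a large eigenvalue.

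\begin{proof}[Proof of the necessary condition]
If \eqref{tail} fails, there are $c_0>0$ and $t_n\to\infty$ with $\P(|q|\ge t_n)\ge c_0t_n^{-4}$. Fix $s>0$ and take $N=\lfloor\tau t_n^2/s\rfloor$. Then
\[
\P(\tau x_{i\mu}^2\ge s)\ge\P(|q|\ge t_n)\ge c_1N^{-2}
\]
for a constant $c_1>0$. We have $\lambda_1\ge\mathcal Q_{\mu\mu}\ge\sigma_ix_{i\mu}^2$ for all $i$ and $\mu$, and $\sigma_i>\tau$ for at least $\tau M$ indices $i$. Along this sequence of $N$, therefore,
\[
\P(\lambda_1\ge s)\ge1-(1-c_1N^{-2})^{\tau MN}\longrightarrow1-e^{-c_1\tau/d}>0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of the sufficient condition]
Let $\delta$ be the constant of Lemma \ref{lem_deriv} and let $x:=N^{-1/2}q$. Let $P_1$ be the law of $x\mathbf 1(|x|\le\delta)$, and let $P_0$ be the same law for Gaussian $q$. By \eqref{tail}, $\P(|x|>t)\le CN^{-2}t^{-4}$ for all $t>0$. Integrating this bound gives
\[
\E(|x|+x^2)\mathbf 1(|x|>\delta)\le CN^{-2},\qquad \E|x|^3\le CN^{-3/2},\qquad \E x^4\mathbf 1(|x|\le\delta)\le CN^{-2}\log N .
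\]
Thus $P_1$ satisfies \eqref{moments}. Moreover, by \eqref{tail}, the probability that truncation changes $X$ is at most
\[
MN\,\P\big(|q|>\delta\sqrt N\big)=o(1).
\]
Both statements apply to Gaussian $q$ as well. Lemmas \ref{lem_deriv} and \ref{lem_comp} now give
\begin{equation}\label{compF}
\E F_g-\E^GF_g\to0\qquad\text{for every admissible }g .
\end{equation}

Next we remove the cutoff. On the event of Lemma \ref{lem_gauss} we have $p_{ab}\le N^{-3}$ for all $a,b$, and so $\Phi=o(1)$. Hence $\E^G\chi(\Phi)\to1$. Taking $g=0$ in \eqref{compF} shows that $\E\chi(\Phi)\to1$ too. Since $0\le\chi(\mathcal N_g)-F_g\le1-\chi(\Phi)$, we obtain
\begin{equation}\label{compN}
\E\chi(\mathcal N_g)-\E^G\chi(\mathcal N_g)\to0\qquad\text{for every admissible }g .
\end{equation}

Let $L:=N^{2/3}(\lambda_1-\lambda_r)$. The largest eigenvalue of $\widehat H$ is $u(L)$, where $u(s):=(\sqrt{\lambda_r+s\eta}-E)/\eta$. For fixed $s$ we have $u(s)=s/(2E)+O(\eta)$. So for fixed $s<s'$ the function
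\[
g(y):=1-\chi\Big(\frac{y-u(s)}{u(s')-u(s)}\Big)
\]
is admissible. If $L\le s$ then $\mathcal N_g=0$, and if $L>s'$ then $\mathcal N_g\ge1$. That is,
\[
\mathbf 1(L\le s)\le\chi(\mathcal N_g)\le\mathbf 1(L\le s').
\]
Together with \eqref{compN}, this shows that for all fixed $s\in\R$ and $\epsilon>0$,
\begin{equation}\label{sandwich}
\P^G(L\le s-\epsilon)-o(1)\le\P(L\le s)\le\P^G(L\le s+\epsilon)+o(1).
\end{equation}
We finally use Lemma \ref{lem_TW}. Since $F_{\rm TW}$ is uniformly continuous and $\gamma_0\sim1$, letting $N\to\infty$ and then $\epsilon\to0$ gives \eqref{suff}. It follows that $\gamma_0L$ has the Tracy--Widom limit along every subsequence on which $\gamma_0$ converges, and hence along the whole sequence.
\end{proof}

\begin{rem}\label{rem_joint}
For fixed $k$ and admissible $g_1,\dots,g_k$, the proof of Lemma \ref{lem_deriv} applies without change to $\chi(\Phi)\prod_{l\le k}\chi(\mathcal N_{g_l}-l+1)$. Put $L_l:=N^{2/3}(\lambda_l-\lambda_r)$, and build $g_l$ from $s_l<s_l'$ as above. Then the $l$-th factor of the product lies between $\mathbf 1(L_l\le s_l)$ and $\mathbf 1(L_l\le s_l')$. So \eqref{sandwich} also holds for the joint distribution function of $(L_1,\dots,L_k)$.
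\end{rem}

\section{Proof of Lemma \ref{lem_deriv}}\label{sec_deriv}

This section is deterministic. We regard a triple $S=(i,j,\mu)$ also as the subset $\{i,j,\mu\}$ of $\mathcal I$. Quantities evaluated at a matrix $X'$ carry a prime, and those evaluated at $X$ do not. Given $S$, put
\[
r_a:=\Big(\sum_{c\in S}|G_{ac}|^2\Big)^{1/2},\qquad w:=\eta\sum_{a\in\mathcal I}r_a^2=\sum_{c\in S}\Im G_{cc},
\]
where the last equality is \eqref{ward}. If $\|G\|_{\max}\le2K$, then $r_a\le C$ and $w\le C$.

\medskip
\noindent{\it Step 1: Changing two entries.}
Suppose that $X\in\mathcal C_\delta$ satisfies $\|G\|_{\max}\le2K$, and let $X'\in B_S(X)$. The matrix $\Delta:=H'-H$ is supported on $S\times S$, and $\sum_{a,b}|\Delta_{ab}|\le8\delta\tau^{-1/2}$. The identity $G'=G-G\Delta G'$ gives
\[
\|G'\|_{\max}\le2K+16K\delta\tau^{-1/2}\|G'\|_{\max},
\]
so $\|G'\|_{\max}\le4K$ if $\delta$ is small. Then $G'-G=-G(\Delta-\Delta G'\Delta)G$ gives
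\[
|G'_{ab}-G_{ab}|\le C\delta\,r_ar_b,
\]
with $C$ depending only on $K$ and $\tau$. We fix $\delta$ so small that this forces $\big||G'_{ab}|^2-|G_{ab}|^2\big|\le1/10$. Then
\begin{equation}\label{stable}
\|G'\|_{\max}\le\|G\|_{\max}+1,\qquad p'_{ab}\le N^{1/10}p_{ab},\qquad r_a'\le Cr_a,\qquad |\Tr G'-\Tr G|\le C\eta^{-1}.
\end{equation}

Now fix an arbitrary $X\in\mathcal C_\delta$. The function $F_g$ vanishes on the open set $\{\Phi>1\}$. If all the sets $B_S(X)$ lie in this set, then $A_S(X)=0$ for all $S$ and there is nothing to prove. Otherwise $\Phi(X_0)\le1$ for some $S_0$ and some $X_0\in B_{S_0}(X)$. Since $X\in B_{S_0}(X_0)$, we can apply \eqref{stable} with $(X_0,X)$ in place of $(X,X')$. We find that $X$ satisfies
\begin{equation}\label{good}
\|G\|_{\max}\le2K,\qquad \sum_{a,b}p_{ab}\le N^{1/10},\qquad \Im\Tr G\le CN^{14/15}.
\end{equation}
In particular, \eqref{stable} holds for every $S$ and every $X'\in B_S(X)$.

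\medskip
\noindent{\it Step 2: Derivatives of the cutoff.}
Fix $S=(i,j,\mu)$ and $X'\in B_S(X)$ with $\Phi(X')\le1$. Other points of $B_S(X)$ do not contribute to $A_S(X)$. Let $\partial$ stand for any derivative $\partial_{i\mu}^k\partial_{j\mu}^l$ with $1\le k+l\le6$, evaluated at $X'$.

We have $\partial_{i\mu}G=-GV_iG$, where $V_i:=\partial_{i\mu}H$ is a bounded constant matrix supported on $S\times S$, and similarly for $j$. Iterating, $\partial G=G'WG'$, where $W$ is supported on $S\times S$ and $\|W\|_{\max}\le C$. Thus $\partial G$ is a combination, with bounded coefficients, of at most nine rank one matrices formed from the columns of $G'$ indexed by $S$. Since $r_a'\le Cr_a$, we get
\begin{equation}\label{dG}
|\partial G_{ab}|\le Cr_ar_b,\qquad \eta\|\partial G\|_1\le C\eta\sum_ar_a^2=Cw .
\end{equation}
The first bound and $r_a\le C$ give $|\partial p_{ab}|\le C(\log N)^6p'_{ab}r_ar_b$. The second gives $N^{-14/15}|\partial\Tr G|\le Cw$. Hence
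\begin{equation}\label{dPhi}
|\partial\Phi|\le C(\log N)^6\Big(w+\sum_{a,b}p'_{ab}r_ar_b\Big).
\end{equation}

\medskip
\noindent{\it Step 3: Derivatives of the eigenvalue count.}
Let $h(y):=(y-\ii)^2g'(y)$. Since $(\widehat H-\ii)^{-1}=\eta G$, we have $g'(\widehat H)=\eta^2Gh(\widehat H)G$. Therefore, identically on $\R^{M\times N}$,
\begin{equation}\label{firstder}
\partial_{i\mu}\mathcal N_g=\eta^{-1}\Tr\big[g'(\widehat H)V_i\big]=-\Tr\big[h(\widehat H)\,\eta\,\partial_{i\mu}G\big],
\end{equation}
and similarly for $j$. To differentiate $h(\widehat H)$ we use the Cayley transform
\[
U:=(\widehat H+\ii)(\widehat H-\ii)^{-1}=1+2\ii\eta G,
\]
which is unitary. As $h$ is smooth with compact support, it is a smooth function of the point $(y+\ii)/(y-\ii)$ of the unit circle. Its Fourier expansion gives
\[
h(\widehat H)=\sum_{n\in\mathbb Z}h_nU^n,\qquad |h_n|\le C(1+|n|)^{-8},
\]
where $C$ is independent of $N$ because $g$ is admissible. By \eqref{dG}, the derivatives of $U$ and of $U^{-1}=U^*$ have norm at most $Cw\le C$. The product rule and $\|U^{\pm1}\|=1$ then give $\|\partial(U^n)\|\le C|n|^6$. So $h(\widehat H)$ and all its derivatives $\partial[h(\widehat H)]$ have norm at most $C$. We differentiate \eqref{firstder} up to five more times and use $|\Tr(AB)|\le\|A\|\|B\|_1$ together with \eqref{dG}. The result is
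\begin{equation}\label{dN}
|\partial\mathcal N_g|\le Cw .
\end{equation}

\medskip
\noindent{\it Step 4: Averaging.}
By the chain rule, $\partial F_g$ is a sum of $O(1)$ terms. Each is a bounded factor times a product of at least one and at most six derivatives of $\Phi$ or $\mathcal N_g$. The bracket in \eqref{dPhi} is at most $C$, because $\sum_{a,b}p'_{ab}\le\Phi(X')\le1$. So \eqref{dPhi} and \eqref{dN} bound $|\partial F_g|$ by $C(\log N)^{36}$ times this bracket. Using $p'_{ab}\le N^{1/10}p_{ab}$, we obtain a bound that no longer involves $X'$:
\[
A_S(X)\le C(\log N)^{36}\Big(w+N^{1/10}\sum_{a,b}p_{ab}(r_a^2+r_b^2)\Big).
\]
Here $w$ and $r_a$ depend on $S$, while $p_{ab}$ does not. Each index $c\in\mathcal I$ belongs to $O(N^2)$ triples. By \eqref{ward} and \eqref{good},
\[
\frac1{N^3}\sum_Sw\le\frac CN\Im\Tr G\le CN^{-1/15},\qquad
\frac1{N^3}\sum_Sr_a^2\le\frac CN\sum_c|G_{ac}|^2\le\frac C{N\eta}=CN^{-1/3}.
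\]
Since $\sum_{a,b}p_{ab}\le N^{1/10}$, we conclude that for large $N$, uniformly in $X\in\mathcal C_\delta$,
\[
\frac1{N^3}\sum_SA_S(X)\le C(\log N)^{36}\big(N^{-1/15}+N^{1/5-1/3}\big)\le N^{-1/16}.
\]
This proves Lemma \ref{lem_deriv}.\qed

\section{Proof of Lemma \ref{lem_comp}}\label{sec_comp}

We use the following laws for a column:
\[
\nu_t:=\big((1-t)P_0+tP_1\big)^{\otimes M}\quad(0\le t\le1),\qquad \bar\nu:=\int_0^1\nu_t\,dt .
\]

\noindent{\it Step 1: One column.}
Fix $\mu$ and freeze all other columns at values in $[-\delta,\delta]^M$. We view $F$ and $A_{ij}:=A_{(i,j,\mu)}$ as functions of the $\mu$-th column $(x_1,\dots,x_M)$. For any continuous function $\phi$ of this column,
\begin{equation}\label{interp}
\frac d{dt}\nu_t(\phi)=\sum_i\nu_t(\mathcal D_i\phi),\qquad \mathcal D_i\phi:=\int\phi\;(P_1-P_0)(dx_i).
\end{equation}
Expand $F$ in $x_i$ around $0$, with a remainder of order four. By \eqref{moments} and the symmetry of $P_0$,
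\begin{equation}\label{taylor}
\mathcal D_iF=\tfrac16P_1(x^3)\,\phi_i+O\big(N^{-2}(\log N)A_{ii}\big),\qquad \phi_i:=\partial_{i\mu}^3F\big|_{x_i=0}.
\end{equation}
Since $F$ is even, $\phi_i$ is an odd function of the column, and so $\nu_0(\phi_i)=0$. Also $\mathcal D_i\phi_i=0$, because $\phi_i$ does not depend on $x_i$. For $j\ne i$, expanding $\phi_i$ in $x_j$ with a remainder of order three gives $|\mathcal D_j\phi_i|\le CN^{-3/2}A_{ij}$. Applying \eqref{interp} to $\phi_i$, we get
\begin{equation}\label{third}
|\nu_t(\phi_i)|\le\int_0^1\sum_j\nu_s(|\mathcal D_j\phi_i|)\,ds\le CN^{-3/2}\sum_j\bar\nu(A_{ij}).
\end{equation}
Now apply \eqref{interp} to $F$, and insert \eqref{taylor}, \eqref{third} and $|P_1(x^3)|\le CN^{-3/2}$. This gives
\[
\int_0^1\Big|\frac d{dt}\nu_t(F)\Big|\,dt\le\frac C{N^3}\sum_{i,j}\bar\nu(A_{ij})+\frac{C\log N}{N^2}\sum_i\bar\nu(A_{ii}).
\]
Taking $l=0$ in Definition \ref{def_A} shows that $A_{ii}\le A_{ij}$ for every $j$, so $A_{ii}\le M^{-1}\sum_jA_{ij}$. As $\bar\nu(F)$ is an average of the numbers $\nu_t(F)$, we arrive at
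\begin{equation}\label{onecol}
|\bar\nu(F)-\nu_\alpha(F)|\le\frac{C\log N}{N^3}\sum_{i,j}\bar\nu(A_{ij}),\qquad\alpha=0,1 .
\end{equation}

\medskip
\noindent{\it Step 2: All columns.}
The quantity $\mathcal A_\delta(F)$ controls a sum over $\mu$ at one and the same matrix, so we change all columns simultaneously. Fix $\alpha\in\{0,1\}$. For $0\le\theta\le1$, let $\E_\theta$ denote expectation when the columns are independent with law $\pi_\theta:=(1-\theta)\nu_\alpha+\theta\bar\nu$. Then $\frac d{d\theta}\E_\theta F$ is a sum of $N$ terms. In the $\mu$-th term, column $\mu$ is integrated against $\bar\nu-\nu_\alpha$ and the other columns against $\pi_\theta$. We apply \eqref{onecol} to each term and use the inequality of measures $\bar\nu\le\theta^{-1}\pi_\theta$:
\[
\Big|\frac d{d\theta}\E_\theta F\Big|\le\frac{C\log N}{\theta}\,\E_\theta\Big[\frac1{N^3}\sum_SA_S\Big]\le\frac{C\log N}{\theta}\,\mathcal A_\delta(F).
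\]
The left side is also at most $N$, since $0\le F\le1$. Integrating this trivial bound over $[0,N^{-2}]$ and the previous one over $[N^{-2},1]$ yields
\[
|\E_{\theta=1}F-\E F(X^\alpha)|\le N^{-1}+C(\log N)^2\mathcal A_\delta(F).
\]
The law $\pi_1=\bar\nu$ is the same for $\alpha=0$ and $\alpha=1$, so the triangle inequality proves Lemma \ref{lem_comp}.\qed

\appendix
\section{Proof of Lemma \ref{lem_gauss}}\label{app}

We follow the usual route to a weak local law, namely Schur's formula and continuity in the spectral parameter; see \cite{BK}. It is short here because we move along a single vertical line and compare only with the constant $m_r$.

Let $X$ be Gaussian and $y_0:=1+|m_r|^{-1}$. In this appendix $G:=(H-z)^{-1}$, where $z=E+\ii y$ and $\eta\le y\le y_0$. Thus $|z|\sim1$, and \eqref{ward} holds with $y$ in place of $\eta$. Put
\[
m:=\frac1{Nz}\sum_\mu G_{\mu\mu},\qquad \psi:=N^{-1/7},\qquad \rho:=(1+\tau/2)|m_r| .
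\]
Assumption \ref{assm2} gives $\sigma_1\rho\le1-\tau/2$. We choose the constant $K\ge2$ so that $|z|\rho\le K/3$ and $2/(\tau|z|)\le K/3$ for all these $z$.

\medskip
\noindent{\it Step 1: The self-consistent equation.}
Let $G^{(a)}$ be the Green function of the matrix $H^{(a)}$ obtained by deleting row and column $a$ from $H$. Let $\mathbf h_a:=(H_{ba})_{b\ne a}$ and $s_{ab}:=\E^GH_{ab}^2$, so that $s_{i\mu}=s_{\mu i}=\sigma_i/N$ and all other $s_{ab}$ vanish. For $b\ne a$, define
\[
Z_a:=\mathbf h_a^*G^{(a)}\mathbf h_a-\sum_{c\ne a}s_{ac}G^{(a)}_{cc},\qquad Z_{ab}:=(G^{(a)}\mathbf h_a)_b,\qquad \Gamma_a:=\max_{c\ne a}|G^{(a)}_{cc}| .
\]
Schur's complement formula gives
\begin{equation}\label{schur}
-\frac1{G_{aa}}=z+\sum_{c\ne a}s_{ac}G_{cc}^{(a)}+Z_a,\qquad G_{ab}=-G_{aa}Z_{ab},\qquad G_{bb}=G_{bb}^{(a)}+G_{aa}Z_{ab}^2 .
\end{equation}
Conditionally on $H^{(a)}$, the variables $Z_a$ and $Z_{ab}$ are centered polynomials of degree at most two in independent Gaussians. By the Ward identity for $G^{(a)}$, their variances are at most $C\Gamma_a/(Ny)\le CN^{-1/3}\Gamma_a$. For such polynomials each $L^p$ norm is at most $C_p$ times the $L^2$ norm. Hence, with probability $1-o(1)$,
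\begin{equation}\label{LD}
|Z_a|+|Z_{ab}|\le\psi(1+\Gamma_a)^{1/2}\qquad\text{for all }a\ne b\text{ and all }y\in[\eta,y_0].
\end{equation}
Indeed, Markov's inequality with large $p$ and a union bound give this, with $\psi/2$ in place of $\psi$, on a grid of $y$ with spacing $N^{-5}$. On the event $\max_a\|\mathbf h_a\|\le N$, which has probability $1-o(1)$, the quantities $Z_a$, $Z_{ab}$ and $\Gamma_a$ are $N^4$-Lipschitz in $y$, and \eqref{LD} follows. The rest of the proof is deterministic on the event \eqref{LD}.

Consider a value of $y$ for which $\|G\|_{\max}\le K$. The last identity in \eqref{schur} gives $\Gamma_a\le K+K\psi^2(1+\Gamma_a)$, so $\Gamma_a\le2K$, and all $Z_a$ and $Z_{ab}$ are $O(\psi)$. With $v:=N^{-1}\sum_i\sigma_iG_{ii}$, we deduce from \eqref{schur} that
\[
-\frac1{G_{ii}}=z(1+\sigma_im)+O(\psi),\qquad -\frac1{G_{\mu\mu}}=z+v+O(\psi).
\]
The left sides have modulus at least $1/K$, so we may take reciprocals. Averaging the second relation over $\mu$ then gives $zm=-(z+v)^{-1}+O(\psi)$, and
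\begin{equation}\label{entries}
G_{ii}=-\frac1{z(1+\sigma_im)}+O(\psi),\qquad G_{\mu\mu}=zm+O(\psi),\qquad G_{ab}=O(\psi)\quad(a\ne b).
\end{equation}
Since $|z+v|\le C$, we also have $z+v=-(zm)^{-1}+O(\psi)$. Multiplying by $z$ and substituting \eqref{entries} into $v$, we obtain
\begin{equation}\label{selfcons}
f(m)=z^2+O(\psi).
\end{equation}
If in addition $|m|\le\rho$, then \eqref{entries} and the choice of $K$ improve the assumed bound:
\begin{equation}\label{improve}
\|G\|_{\max}\le K\ \text{ and }\ |m|\le\rho\qquad\Longrightarrow\qquad\|G\|_{\max}\le K/2 .
\end{equation}

\medskip
\noindent{\it Step 2: Two properties of $f$.}
The triangle inequality in \eqref{def_f} gives
\begin{equation}\label{circle}
|f(\zeta)|\le f(m_r)=\lambda_r\qquad\text{for }|\zeta|=|m_r| .
\end{equation}
Next, $\zeta(\lambda_r-f(\zeta))$ is an affine function of $\zeta$ plus $N^{-1}\sum_i(1+\sigma_i\zeta)^{-1}$, and it has a double zero at $m_r$. It therefore equals its first order Taylor remainder:
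\[
\zeta(\lambda_r-f(\zeta))=(\zeta-m_r)^2\,\frac1N\sum_i\frac{\sigma_i^2}{(1+\sigma_im_r)^2}\cdot\frac1{1+\sigma_i\zeta}.
\]
If $|\sigma_i\zeta|<1$, then $\Re\,(1+\sigma_i\zeta)^{-1}\ge1/2$. By \eqref{crit}, it follows that
\begin{equation}\label{quad}
|\zeta-m_r|^2\le2m_r^2\rho\,|f(\zeta)-\lambda_r|\qquad\text{for }0<|\zeta|\le\rho .
\end{equation}

\medskip
\noindent{\it Step 3: Continuity.}
At $y=y_0$, the bound $\|G\|\le y_0^{-1}$ gives $\|G\|_{\max}<K$ and $|m|<|m_r|$. We now decrease $y$.

Let $\psi^{1/3}\le y\le y_0$, and suppose that $\|G\|_{\max}\le K$ and $|m|\le|m_r|$. The first inequality is strict by \eqref{improve}. The second is strict by \eqref{circle}, because \eqref{selfcons} gives $|f(m)|\ge\lambda_r+y^2-C\psi>\lambda_r$. By continuity, both hold on the whole interval $[\psi^{1/3},y_0]$.

Let $\eta\le y\le\psi^{1/3}$, and suppose that $\|G\|_{\max}\le K$ and $|m|\le\rho$. Again the first inequality is strict by \eqref{improve}. The second is strict because \eqref{selfcons} and \eqref{quad} give
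\[
|m-m_r|^2\le C(y+\psi)=o(1).
\]
By continuity, both hold down to $y=\eta$.

At $y=\eta$ we thus have $\|G\|_{\max}\le K/2$, $m=m_r+O(\psi^{1/2})$ and $z=E+O(\eta)$. Since $m_r$ and $E$ are real, \eqref{entries} shows that $\Im G_{aa}=O(N^{-1/14})$ for all $a$. Summing over $a$ completes the proof.\qed

\end{document}
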